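\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
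\newcommand{\LL}{{\mathbb L}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem 3.3}
\newtheorem*{ThmB}{Theorem 6.2}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite precluster tilting subcategories]{Infinite precluster tilting subcategories\\ and the Auslander--Solberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Solberg matched finite $n$-precluster tilting subcategories with $n$-minimal Auslander--Gorenstein algebras. We state their correspondence without the finiteness hypothesis, using dualizing varieties, and prove that it then becomes strictly larger for every $n\ge2$. Over any field there is a symmetric algebra with continuum many pairwise non-equivalent $n$-precluster tilting subcategories, each containing infinitely many indecomposable modules. Thus the precluster tilting analog of Iyama's finiteness question has a negative answer. The construction combines tensor powers of a tubular algebra with Serre vanishing and Baire's theorem.
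\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:1}

Higher Auslander--Reiten theory takes place in $n$-cluster tilting subcategories \cite{I1}, and those with an additive generator are classified by $n$-Auslander algebras \cite{I2}. Iyama and Solberg \cite{IS} found that much of the theory survives under weaker axioms. They call a subcategory $\C$ of $\mod\L$, for an Artin algebra $\L$, \emph{$n$-precluster tilting} if
\begin{enumerate}[\rm(i)]
\item $\C$ contains $\L$ and $D\L$,
\item $\C$ is stable under $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{-(n-1)}$,
\item $\C$ is \emph{$n$-rigid}, that is, $\Ext^i_\L(\C,\C)=0$ for $0<i<n$,
\item $\C$ is functorially finite in $\mod\L$.
\end{enumerate}
Their main theorem \cite[Theorem 4.5]{IS}, which goes back to \cite{ASo} for $n=1$, is a bijection between the \emph{finite} subcategories of this kind and the \emph{$n$-minimal Auslander--Gorenstein algebras}, defined by
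\[\domdim\G\ge n+1\ge\id{}_\G\G.\]

This paper concerns the word ``finite''. For $n=1$ it is a real restriction, since $\mod\L$ is always $1$-precluster tilting. For $n\ge2$ rigidity rules out continuous families of modules, and one may suspect that finiteness follows from the axioms. Iyama asked whether this is so for $n$-cluster tilting subcategories (\cite{I3}, see also \cite{EN}), and the question is open. If it were so for $n$-precluster tilting subcategories, then the Iyama--Solberg correspondence would classify all of them, and Iyama's question would be settled as well. We prove that it is not so.

We first say what corresponds to a subcategory that need not be finite.

\begin{defin}\label{defin:AG}
A dualizing variety $\GG$ is \emph{$n$-minimal Auslander--Gorenstein} if
\[\domdim P\ge n+1\ge\id P\]
for every projective object $P$ of $\mod\GG$ and of $\mod\GG^{\op}$. It has \emph{finite base} if $\mod\GG$ has only finitely many indecomposable projective-injective objects.
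\end{defin}

For $\GG=\proj\G$ the first condition is that of \cite{IS}, by \cite[Proposition 4.1(b)]{IS}, and the second is automatic.

\begin{ThmA}
For $n\ge1$, there is a bijection between equivalence classes of $n$-precluster tilting subcategories of Artin algebras and equivalence classes of $n$-minimal Auslander--Gorenstein dualizing varieties with finite base.
\end{ThmA}

This is proved by classical arguments. Our main result is that the vertical inclusions in
\[\xymatrix@R1.5em@C1.5em{
\text{finite $n$-precluster tilting}\ar@{<->}[r]\ar@{^{(}->}[d]&\text{$n$-minimal Auslander--Gorenstein algebras}\ar@{^{(}->}[d]\\
\text{all $n$-precluster tilting}\ar@{<->}[r]&\text{the varieties of Theorem 3.3}}\]
are strict for every $n\ge2$ and over every field. Let $A$ be the canonical algebra of type $(3,3,3)$. Its quiver consists of three paths of length three with a common source and a common sink, and the only relation is that their sum is zero.

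\begin{ThmB}
Let $k$ be a field and $n\ge2$. Let $B=A^{\otimes n}$ over $k$, and let $\L=B\ltimes DB$ be its trivial extension. Then the symmetric algebra $\L$ has continuum many pairwise non-equivalent $n$-precluster tilting subcategories, each of which contains infinitely many indecomposable modules.
\end{ThmB}

To our knowledge these are the first infinite $n$-precluster tilting subcategories over Artin algebras with $n\ge2$. They are not $n$-cluster tilting, so we do not answer Iyama's original question (Remark \ref{rem:CT}).

The difficult axiom is (iv). The preprojective and preinjective modules of an $n$-representation infinite algebra form an infinite subcategory satisfying (i)--(iii) \cite{HIO}. For the Beilinson algebra of $\mathbb P^n$, however, a skyscraper sheaf has no right approximation by this subcategory. We use instead a family of modules $N_q$, indexed by the rational slopes $q$ of the tubular algebra $A$, any set of which gives (i)--(iii). Given a module $X$, we show that there is a dense open set of slopes on which the morphisms between $X$ and the $N_q$ factor locally through finitely many members of the family. Then (iv) holds for a suitable sequence of slopes converging to a generic irrational number.

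We now compare with earlier work. The correspondence of \cite{IS} has been extended to dominant Auslander--Gorenstein algebras \cite{CIM} and to relative Auslander--Gorenstein pairs \cite{CP}; both extensions concern a single module. Grevstad \cite{G} extended it to exact categories, without a finiteness hypothesis, and Iyama and Jasso \cite{IJ} gave the higher Auslander correspondence for dualizing varieties. Theorem 3.3 is a variant of these last two results, and we claim little novelty for it. Theorem 6.2 shows that this generality is needed already for module categories of finite dimensional algebras. In other settings infinite cluster tilting subcategories are well known, for example \cite{BIRS,HJ}.

Several ideas in the proof have precedents. Tensor products were used to raise $n$ in \cite{HI,HIO}, and trivial extensions and their coverings were used to produce cluster tilting modules in \cite{DI,CIM}. Sequences of sheaves whose slopes tend to an irrational number appear in \cite{P,HP}. Moving a rational slope to infinity in order to apply Serre vanishing is a technique used on abelian varieties in \cite{JP}.

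Section \ref{section:2} collects what we need about dualizing varieties and tubular curves, and Section \ref{section:3} proves the correspondence. In Section \ref{section:4} we construct the modules $N_q$ and verify (i)--(iii). Section \ref{section:5} contains the factorization result. In Section \ref{section:6} we choose the slopes and complete the proof. The last three sections use Section \ref{section:3} only to interpret the result.

\medskip\noindent{\bf Notations. } Modules are finitely generated left modules, and $gf$ means first $f$ and then $g$. Subcategories of module categories are full and closed under finite direct sums and direct summands. Such a subcategory is \emph{finite} if it has finitely many indecomposable objects up to isomorphism. We write $D$ for the standard duality and $\nu$ for the Nakayama functor. When the ground field $k$ needs to be shown, we write $A_k$ and $B_k=A_k^{\otimes n}$.

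\section{Preliminaries on dualizing varieties and tubular curves}\label{section:2}

\subsection{Dualizing varieties}
Fix a commutative Artinian ring $R$. Let $\GG$ be an essentially small, additive, idempotent complete $R$-category whose morphism modules have finite length. Let $\mod\GG$ be the category of finitely presented contravariant functors $\GG\to\mod R$. One calls $\GG$ a \emph{dualizing variety} if $D$ induces a duality between $\mod\GG$ and $\mod\GG^{\op}$ \cite{AR}. In that case both categories are closed under kernels and are abelian. The projective objects of $\mod\GG$ are the functors $\GG(-,X)$, the injective objects are the functors $D\GG(X,-)$, and there are enough of both. Every functorially finite subcategory of the module category of an Artin $R$-algebra is a dualizing variety \cite[Theorem 2.3]{ASm}.

\subsection{The tubular curve of type $(3,3,3)$}
Let $K$ be an algebraically closed field. Let $\LL$ be the abelian group generated by $x_1,x_2,x_3$ with relations $3x_1=3x_2=3x_3=:c$, and give
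\[S=K[X_1,X_2,X_3]/(X_1^3+X_2^3+X_3^3)\]
the $\LL$-grading in which $X_i$ has degree $x_i$. The category $\coh\XX$ of coherent sheaves on the weighted projective line $\XX$ of type $(3,3,3)$ is the category of $\LL$-graded coherent sheaves on $\UU=\Spec S\setminus\{0\}$. Let $\vect\XX$ be the subcategory of vector bundles. We normalize the degree by $\deg\OO(x_i)=1$. For $q\in\QQ\cup\{\infty\}$, let $\HH_q$ be the category of semistable sheaves of slope $\deg/\rk=q$, together with $0$.

We use the following standard facts; \cite{Su} contains a convenient summary.

\begin{prop}[\cite{GL,LM}]\label{prop:tubular}
\begin{enumerate}[\rm(a)]
\item $\coh\XX$ is hereditary and has Serre duality $D\Ext^1(U,V)\simeq\Hom(V,\tau U)$, where $\tau$ is the twist by $c-x_1-x_2-x_3$.
\item Every indecomposable sheaf belongs to some $\HH_q$, and each $\HH_q$ is an abelian length category stable under $\tau$. For $q\ne\infty$ it consists of vector bundles. The category $\HH_\infty$ consists of the sheaves of finite length, and exactly nine of its simple objects are not fixed by $\tau$.
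\item Let $q<r$, and let $U\in\HH_q$ and $V\in\HH_r$ be non-zero. Then $\Hom(V,U)=0=\Ext^1(U,V)$, and $\Hom(\tau^jU,V)\ne0$ for some $j$.
\item For each $t\in\QQ$ there is a $K$-linear triangle autoequivalence $\Phi_t$ of $D^b(\coh\XX)$ with $\Phi_t(\HH_t)=\HH_\infty$.
\item $T=\bigoplus_{0\le y\le c}\OO(y)$ is a tilting bundle with $\End(T)^{\op}\simeq A_K$. Its summands have slopes between $0$ and $3$.
\end{enumerate}
\end{prop}

By (e) we identify $\D:=D^b(\coh\XX)$ with $D^b(\mod A_K)$. By (c), $\HH_q$ is contained in $\mod A_K$ for $q>3$. For $t\in\QQ$ put
\[\V_t=\Phi_t^{-1}(\vect\XX)\subseteq\D.\]

\begin{lem}\label{lem:Vt}
Let $t\in\QQ$.
\begin{enumerate}[\rm(a)]
\item $\V_t$ is the additive closure of the $\HH_q$ with $q<t$ and the $\HH_q[-1]$ with $t<q\le\infty$.
\item For each $L\in\V_t$ there is $\varepsilon>0$ such that, for all $m\neq0$,
\begin{align*}
\Hom_\D(\HH_q[-1],L[m])&=0\quad\text{if }t<q<t+\varepsilon,\\
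\Hom_\D(L,\HH_q[m])&=0\quad\text{if }t-\varepsilon<q<t.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U\in\HH_q$ be indecomposable with $q\ne t$. Then $\Phi_tU=V[s]$ for an indecomposable sheaf $V$. It is a bundle, since $U$ does not lie in a shift of $\HH_t$. We apply Proposition \ref{prop:tubular}(c). If $q<t$, then $\Hom(U,\HH_t)\ne0$, so $\Ext^{-s}(V,\HH_\infty)\ne0$ and $s=0$. If $q>t$, then $\Hom(\HH_t,U)\ne0$, so $\Ext^s(\HH_\infty,V)\neq0$ and $s=1$. Every indecomposable object of $\D$ is a shift of an object of some $\HH_q$, so (a) follows.

(b) All objects involved lie in $\V_t$, so only $m=1$ matters. We may assume that $L$ is indecomposable. If $L\in\HH_r$ with $r<t$, the first group is an $\Ext^2$ of sheaves, and the second is $\Ext^1(L,\HH_q)$, which vanishes for $q>r$. If $L\in\HH_r[-1]$ with $r>t$, the second group is an $\Ext^2$ of sheaves, and the first is $\Ext^1(\HH_q,L[1])$, which vanishes for $q<r$.
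\end{proof}

\subsection{Products}\label{subsection:products}
Put $\D_n=D^b(\mod B_K)$. The algebra $B_K$ has finite global dimension because its quiver has no oriented cycles. For $U_1,\dots,U_n\in\D$, their tensor product over $K$ is an object $\boxtimes_jU_j$ of $\D_n$. The K\"unneth formula is an isomorphism of graded vector spaces
\begin{equation}\label{Kunneth}
\Hom^*_{\D_n}(\boxtimes_jU_j,\boxtimes_jV_j)\simeq\bigotimes\nolimits_j\Hom^*_\D(U_j,V_j).
\end{equation}

On the geometric side let $\YY=\XX^n$. Thus $\coh\YY$ is the category of $\LL^n$-graded coherent sheaves on $\UU^n$, and $H^i(\YY,-)$ is the degree zero part of $H^i(\UU^n,-)$. For a vector bundle $V$ we have $\Hom(V,-)=H^0(\YY,V^\vee\otimes-)$. We need the following two facts.
\begin{enumerate}[(Y1)]
\item $\coh\YY$ is a noetherian abelian category, and each object is a quotient of a finite direct sum of line bundles $\OO(y)=\boxtimes_j\OO(y_j)$ with $y\in\LL^n$.
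\item $H^i(\YY,-)=0$ for $i>n$. For $U_j,V_j\in\vect\XX$ we have
\[H^*(\YY,(\boxtimes_jU_j)^\vee\otimes\boxtimes_jV_j)\simeq\bigotimes\nolimits_j\Ext^*_\XX(U_j,V_j).\]
\end{enumerate}
Here (Y1) holds because $\UU^n$ is quasi-affine of finite type. For (Y2), cover $\UU$ by the two affine open sets $X_1\ne0$ and $X_2\ne0$, and compute cohomology on $\UU^n$ with the $n$-fold product of the resulting two-term \v Cech complexes.

\section{Auslander--Solberg correspondence for dualizing varieties}\label{section:3}

In this section we remove the finiteness hypothesis from \cite[Theorem 4.5]{IS}. The arguments are those of Morita, Tachikawa and M\"uller \cite{M}, written for functor categories as in \cite{IJ,G}. We begin with the passage from subcategories to varieties.

Let $\C$ be a functorially finite subcategory of $\mod\L$ containing $\L$ and $D\L$. For $Y\in\mod\L$, write $(-,Y)$ and $(Y,-)$ for the restrictions of the Hom functors to $\C$. They are finitely presented. Since $\C$ contains $\L$ and $D\L$, both $Y\mapsto(-,Y)$ and $Y\mapsto(Y,-)$ are fully faithful.

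\begin{prop}\label{prop:CtoG}
Let $\C$ be as above, $X\in\C$ and $n\ge1$.
\begin{enumerate}[\rm(a)]
\item $(-,X)$ is injective if and only if $X$ is injective, and $(X,-)$ is injective if and only if $X$ is projective. In particular $\C$ has finite base.
\item $\domdim(-,X)\ge n+1$ if and only if $\Ext^i_\L(\C,X)=0$ for $0<i<n$. Dually, $\domdim(X,-)\ge n+1$ if and only if $\Ext^i_\L(X,\C)=0$ for $0<i<n$.
\item Assume that $\C$ is $n$-rigid. Then $\id(-,X)\le n+1$ if and only if $\tau_n^-X\in\C$, and $\id(X,-)\le n+1$ if and only if $\tau_nX\in\C$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove the first half of each statement; the other halves are dual.

(a) If $I$ is injective, then $(-,I)\simeq D(\nu^-I,-)$ is injective. If $(-,X)$ is injective and $X\to I$ is an injective envelope, then $(-,X)\to(-,I)$ splits, and so does $X\to I$.

(b) If $0\to X\to I^0\to I^1\to\cdots$ is an injective coresolution, then
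\begin{equation}\label{eq:dom}
0\to(-,X)\to(-,I^0)\to\cdots\to(-,I^n)
\end{equation}
is exact if and only if $\Ext^i_\L(\C,X)=0$ for $0<i<n$. This gives one implication. Conversely, by (a), the condition $\domdim(-,X)\ge n+1$ provides an exact sequence \eqref{eq:dom} with injective modules $I^j$. Evaluation at $\L$ shows that it comes from an injective coresolution of $X$.

(c) Take the coresolution to be minimal. Then $\tau_n^-X$ is the cokernel of $\nu^-I^{n-1}\to\nu^-I^n$. Hence \eqref{eq:dom} extends to an exact sequence
\[0\to(-,X)\to(-,I^0)\to\cdots\to(-,I^n)\to D(\tau_n^-X,-)\to0.\]
So $\id(-,X)\le n+1$ if and only if $(\tau_n^-X,-)$ is projective, that is, $\tau_n^-X\in\C$.
\end{proof}

The next result goes in the opposite direction.

\begin{prop}\label{prop:GtoC}
Let $\GG$ be a dualizing variety with finite base such that every projective object of $\mod\GG$ has dominant dimension at least $2$. Then there is an Artin algebra $\L$ such that $\GG$ is equivalent to a functorially finite subcategory of $\mod\L$ containing $\L$ and $D\L$.
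\end{prop}

\begin{proof}
Choose $E\in\GG$ such that $Q=D\GG(E,-)$ is an additive generator of the projective-injective objects, and put $\L=\GG(E,E)^{\op}$. The exact functor $e\colon F\mapsto F(E)$ has the right adjoint $e_*\colon Y\mapsto\Hom_\L(\GG(E,-),Y)$. The unit $F\to e_*eF$ is invertible for $F=Q$. By left exactness it is invertible for the kernel of any morphism in $\add Q$, and in particular for $F=\GG(-,X)$. Therefore $X\mapsto\GG(E,X)$ is fully faithful.

Its essential image $\C$ contains $\L$. It contains $D\L=eQ$ because $Q$ is projective. For $Y\in\mod\L$, an injective copresentation of $Y$ exhibits $(-,Y)$ as the kernel of a morphism of representable functors on $\C$. Thus $(-,Y)$ is finitely presented, and $Y$ has a right $\C$-approximation. In the same way a projective presentation gives a left $\C$-approximation.
\end{proof}

We call subcategories $\C\subseteq\mod\L$ and $\C'\subseteq\mod\L'$ \emph{equivalent} if some $R$-linear equivalence $\mod\L\to\mod\L'$ maps $\C$ onto $\C'$.

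\begin{thm}\label{thm:correspondence}
For $n\ge1$, there is a bijection between equivalence classes of $n$-precluster tilting subcategories of Artin algebras and equivalence classes of $n$-minimal Auslander--Gorenstein dualizing varieties with finite base. It sends a subcategory to its underlying $R$-category.
\end{thm}

\begin{proof}
The map is well defined by Proposition \ref{prop:CtoG}, and it is surjective by Propositions \ref{prop:GtoC} and \ref{prop:CtoG}. By Proposition \ref{prop:CtoG}(a), an equivalence $\C\to\C'$ of $R$-categories restricts to an equivalence $\proj\L\to\proj\L'$. The induced equivalence $\mod\L\to\mod\L'$ maps $\C$ onto $\C'$, since a module $X$ is determined by the functor $\Hom_\L(-,X)$ on $\proj\L$. Hence the map is injective.
\end{proof}

On finite subcategories this is the bijection of \cite[Theorem 4.5]{IS}.

\section{Precluster tilting over trivial extension algebras}\label{section:4}

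From now on $n\ge2$. We first reduce the problem to one about $B$-modules, and then construct the modules that we need. In the next proposition $B$ can be any finite dimensional algebra of finite global dimension. We regard $B$-modules as modules over $\L=B\ltimes DB$ through the projection $\L\to B$.

\begin{prop}\label{prop:trivext}
Let $\N$ be a set of $B$-modules satisfying the following conditions.
\begin{enumerate}[\rm(i)]
\item $DB\Lotimes_BN\simeq N[n]$ for all $N\in\N$.
\item $\Ext^i_B(\N,\N)=0$ for $0<i<n$.
\item $\add\N$ is functorially finite in $\mod B$.
\end{enumerate}
Then $\C=\add(\{\L\}\cup\N)$ is an $n$-precluster tilting subcategory of $\mod\L$.
\end{prop}

\begin{proof}
The algebra $\L$ is symmetric, so $\C$ contains $D\L$. Let $N\in\N$. We have $D\Ext_B^i(N,B)\simeq\Tor_i^B(DB,N)=0$ for $i>n$, and $N$ has finite projective dimension. So $N$ has a projective resolution $P_\bullet$ of length at most $n$. Consider the exact sequence of complexes of $\L$-modules
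\[0\to DB\otimes_BP_\bullet\to\L\otimes_BP_\bullet\to P_\bullet\to0.\]
The homology of the first complex is $N$ in degree $n$, and that of the third is $N$ in degree $0$. We obtain an exact sequence
\begin{equation}\label{eq:periodic}
0\to N\to\L\otimes_BP_n\to\cdots\to\L\otimes_BP_0\to N\to0.
\end{equation}
On the stable category of a symmetric algebra we have $\tau_n\simeq\Omega^{n+1}$ and $\tau_n^-\simeq\Omega^{-(n+1)}$. Thus \eqref{eq:periodic} shows that $\C$ is stable under both. For $N'\in\N$ and $0<i<n$, it also gives
\[\Ext^i_\L(N,N')\simeq H^i\Hom_\L(\L\otimes_BP_\bullet,N')\simeq\Ext^i_B(N,N')=0.\]

Finally let $X\in\mod\L$. Any morphism from a $B$-module to $X$ has image in the $B$-module $X'=\{x\in X\mid DB\cdot x=0\}$. A right $(\add\N)$-approximation of $X'$ and a projective cover of $X$ together give a right $\C$-approximation of $X$. Left approximations are obtained dually, from $X/(DB\cdot X)$.
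\end{proof}

We return to $B=A^{\otimes n}$, at first over an algebraically closed field $K$. Let $q>3$ be rational, and let $\E_q$ be the set of isomorphism classes of simple objects of $\HH_q$ that are not fixed by $\tau$. The functor $\Phi_q$ commutes with the Serre functor $\tau[1]$. So $\E_q$ has nine elements, and they are permuted by $\tau$. Define the $B_K$-module
\[M_q=\bigoplus_{U\in\E_q}U^{\boxtimes n}.\]

\begin{lem}\label{lem:Mq}
Let $q,r>3$ be rational.
\begin{enumerate}[\rm(a)]
\item $DB\Lotimes_BM_q\simeq M_q[n]$.
\item $\Ext^i_B(M_q,M_r)=0$ for $0<i<n$.
\item $\Hom_B(M_r,M_q)=0$ if $q<r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both $DA\Lotimes_A-$ and $\tau[1]$ are Serre functors of $\D$. Hence $DB\Lotimes_BU^{\boxtimes n}\simeq(\tau U)^{\boxtimes n}[n]$, and we sum over $U\in\E_q$.

(b) Let $U\in\E_q$ and $V\in\E_r$. We claim that $\Hom(U,V)$ and $\Ext^1(U,V)$ are not both non-zero. For $q\neq r$ this is Proposition \ref{prop:tubular}(c). For $q=r$, the first is non-zero only if $V\simeq U$, and the second only if $V\simeq\tau U$; but $\tau U\not\simeq U$. By \eqref{Kunneth}, $\Ext_B^*(U^{\boxtimes n},V^{\boxtimes n})$ is therefore concentrated in degree $0$ or in degree $n$.

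(c) This follows from Proposition \ref{prop:tubular}(c) and \eqref{Kunneth}.
\end{proof}

To treat all fields at once, we descend these modules to the prime field.

\begin{prop}\label{prop:descent}
Let $k_0$ be a prime field with algebraic closure $K$. For each rational $q>3$ there is a $B_{k_0}$-module $N_q$ such that $N_q\otimes_{k_0}K$ is a non-zero direct sum of copies of $M_q$. For every field $k\supseteq k_0$, the modules $N_q^k=N_q\otimes_{k_0}k$ satisfy the conclusions of \textup{Lemma \ref{lem:Mq}}.
\end{prop}

\begin{proof}
An automorphism $\gamma$ of $K$ induces an exact semilinear autoequivalence of $\coh\XX$. It fixes each $\OO(y)$, preserves rank and degree, and commutes with $\tau$. So it permutes $\E_q$, and the $\gamma$-conjugate of $M_q$ is isomorphic to $M_q$.

Write $M_q\simeq M'\otimes_{k_1}K$ for a module $M'$ over a finite extension $k_1$ of $k_0$, and let $N_q$ be $M'$ regarded as a $B_{k_0}$-module. Since $k_1/k_0$ is separable, $N_q\otimes_{k_0}K$ is a direct sum of conjugates of $M_q$. This proves the first statement. The second follows because $\Ext$ and $\Tor$ commute with field extensions. For (a) we also use the Noether--Deuring theorem, which gives $\Tor_n^B(DB,N_q)\simeq N_q$ over $k_0$.
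\end{proof}

\section{Approximations by modules of nearby slope}\label{section:5}

This section provides the approximations required in Proposition \ref{prop:trivext}(iii). Let $K$ be any algebraically closed field. We fix $B_K$-modules $W_q$, for rational $q>3$, such that
\begin{equation}\label{eq:family}
\text{$W_q$ is a finite direct sum of modules $\boxtimes_jU_j$ with $U_1,\dots,U_n\in\HH_q$.}
\end{equation}
For a finite set $F$ of slopes put $W_F=\bigoplus_{q\in F}W_q$.

We start with a form of Serre's vanishing argument on $\YY$.

\begin{lem}\label{lem:Serre}
Let $J$ be the set of rational points of an open interval with endpoint $t$, and let $(V_q)_{q\in J}$ be vector bundles on $\YY$. Assume that, for each $y\in\LL^n$, we have $H^i(\YY,V_q^\vee\otimes\OO(y))=0$ for all $i>0$ and all $q$ sufficiently close to $t$.
\begin{enumerate}[\rm(a)]
\item For each $G\in\coh\YY$, we have $H^i(\YY,V_q^\vee\otimes G)=0$ for all $i>0$ and all $q$ sufficiently close to $t$.
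\item Let $d\colon P\to P'$ be a morphism in $\coh\YY$. There are a finite direct sum $V$ of bundles $V_q$ and a morphism $u\colon V\to P$ with $du=0$ having the following property. For $q$ sufficiently close to $t$, every $g\colon V_q\to P$ with $dg=0$ factors through $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use descending induction on $i$, for all $G$ simultaneously. The case $i>n$ is (Y2). By (Y1) there is an exact sequence $0\to G'\to G_0\to G\to0$ in which $G_0$ is a finite sum of line bundles $\OO(y)$. In the exact sequence
\[H^i(\YY,V_q^\vee\otimes G_0)\to H^i(\YY,V_q^\vee\otimes G)\to H^{i+1}(\YY,V_q^\vee\otimes G')\]
both outer terms vanish for $q$ close to $t$.

(b) Let $G$ be the sum of the images of all morphisms $V_q\to\Ker d$, for all $q\in J$. Since $\Ker d$ is noetherian, there is an epimorphism $V\to G$ from a finite direct sum of bundles $V_q$. Let $G'$ be its kernel, and let $u$ be the composite $V\to G\subseteq P$. Every $g\colon V_q\to P$ with $dg=0$ has image in $G$. It lifts to $V$ as soon as $H^1(\YY,V_q^\vee\otimes G')=0$, and by (a) this holds for $q$ close to $t$.
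\end{proof}

Each rational number $t$ gives a way to apply this lemma to $\D_n$. Let $\V_t^{(n)}$ be the subcategory of $\D_n$ formed by the direct summands of finite sums of objects $\boxtimes_jU_j$ with $U_j\in\V_t$. There are no negative extensions between objects of $\V_t$. Hence \eqref{Kunneth} and (Y2) give isomorphisms
\[\Hom_{\D_n}(\boxtimes_jU_j,\boxtimes_jV_j)\simeq\bigotimes\nolimits_j\Hom_\D(U_j,V_j)\simeq\Hom_\YY(\boxtimes_j\Phi_tU_j,\boxtimes_j\Phi_tV_j),\]
which are compatible with composition. They define a fully faithful additive functor
\[\Psi_t\colon\V_t^{(n)}\to\vect\YY,\qquad\boxtimes_jU_j\mapsto\boxtimes_j\Phi_tU_j.\]

Put $T_t=(\Phi_t^{-1}T)^{\boxtimes n}\in\V_t^{(n)}$. By \eqref{Kunneth} we have $\Hom(T_t,T_t[m])=0$ for $m\ne0$. Since $A$ lies in the thick subcategory generated by $\Phi_t^{-1}T$, the algebra $B$ lies in the one generated by $T_t$. So $T_t$ is a tilting complex, and by \cite{R} we may identify $\D_n$ with $K^b(\add T_t)$.

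\begin{lem}\label{lem:complex}
Let $X\in\D_n$ be given by the complex $(P^\bullet,d^\bullet)$ in $K^b(\add T_t)$, and let $\W$ be a full subcategory of $\D_n$.
\begin{enumerate}[\rm(a)]
\item If $\Hom(\W,T_t[m])=0$ for all $m\ne0$, there is a surjection
\[\{g\colon W\to P^0\mid d^0g=0\}\to\Hom(W,X)\]
which is functorial in $W\in\W$.
\item If $\Hom(T_t,\W[m])=0$ for all $m\ne0$, there is a surjection
\[\{g\colon P^0\to W\mid gd^{-1}=0\}\to\Hom(X,W)\]
which is functorial in $W\in\W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use brutal truncations. By assumption, $\Hom(W,-)$ vanishes on each complex whose term in degree zero is $0$. The triangle $P^{\ge0}\to X\to P^{<0}\to$ shows that $\Hom(W,P^{\ge0})\to\Hom(W,X)$ is surjective. The triangle $P^{\ge1}\to P^{\ge0}\to P^0\to$ identifies $\Hom(W,P^{\ge0})$ with the kernel of $\Hom(W,P^0)\to\Hom(W,P^{\ge1}[1])$. The last group embeds in $\Hom(W,P^1)$, because $\Hom(W,P^{\ge2}[1])=0$. So the kernel consists of those $g$ with $d^0g=0$.

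(b) This is dual to (a).
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:local}
Let $X\in\mod B_K$, $t\in\QQ$ and $\varepsilon>0$, with $t-\varepsilon>3$.
\begin{enumerate}[\rm(a)]
\item There are a finite set $F\subseteq\QQ\cap(t,t+\varepsilon)$ and $\delta>0$ such that every morphism $W_q\to X$ with $t<q<t+\delta$ factors through $\add W_F$.
\item There are a finite set $F\subseteq\QQ\cap(t-\varepsilon,t)$ and $\delta>0$ such that every morphism $X\to W_q$ with $t-\delta<q<t$ factors through $\add W_F$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $q>t$, the object $W_q[-n]$ is a sum of objects $\boxtimes_j(U_j[-1])$ with $U_j\in\HH_q$. By Lemma \ref{lem:Vt}(a) it belongs to $\V_t^{(n)}$. Apply Lemma \ref{lem:Vt}(b) to $L=\Phi_t^{-1}T$, and use \eqref{Kunneth}. After decreasing $\varepsilon$, we find that
\[\W=\add\{W_q[-n]\mid t<q<t+\varepsilon\}\]
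satisfies the hypothesis of Lemma \ref{lem:complex}(a). Next apply Lemma \ref{lem:Vt}(b) to $L=\Phi_t^{-1}\OO(y_j)$, and use (Y2). This shows that the bundles $V_q=\Psi_t(W_q[-n])$, for $t<q<t+\varepsilon$, satisfy the hypothesis of Lemma \ref{lem:Serre}.

Represent $X[-n]$ by a complex $P^\bullet$ over $\add T_t$, and apply Lemma \ref{lem:Serre}(b) to $\Psi_t(d^0)$. Since $\Psi_t$ is fully faithful, we obtain a finite set $F\subseteq\QQ\cap(t,t+\varepsilon)$, an object $W\in\add W_F[-n]$, and a morphism $u\colon W\to P^0$ with $d^0u=0$. For $q$ close to $t$, every $g\colon W_q[-n]\to P^0$ with $d^0g=0$ factors through $u$.

Let $\bar u\colon W\to X[-n]$ be the image of $u$ under the surjection of Lemma \ref{lem:complex}(a). That surjection is functorial on $\W$, so every morphism $W_q[-n]\to X[-n]$ with $q$ close to $t$ factors through $\bar u$. Now apply $[n]$.

(b) For $q<t$ the module $W_q$ itself lies in $\V_t^{(n)}$. We use the second formula of Lemma \ref{lem:Vt}(b). After decreasing $\varepsilon$, it shows that $\add\{W_q\mid t-\varepsilon<q<t\}$ satisfies the hypothesis of Lemma \ref{lem:complex}(b). Applied to $L=\Phi_t^{-1}\OO(-y_j)$, it shows that the dual bundles $V_q=(\Psi_tW_q)^\vee$ satisfy the hypothesis of Lemma \ref{lem:Serre}.

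Represent $X$ by a complex $P^\bullet$ over $\add T_t$, and apply Lemma \ref{lem:Serre}(b) to
\[\Psi_t(d^{-1})^\vee\colon(\Psi_tP^0)^\vee\to(\Psi_tP^{-1})^\vee.\]
Dualizing back, we obtain a finite set $F\subseteq\QQ\cap(t-\varepsilon,t)$ and a morphism $u\colon P^0\to W$ with $W\in\add W_F$ and $ud^{-1}=0$. For $q$ close to $t$, every $g\colon P^0\to W_q$ with $gd^{-1}=0$ factors through $u$. We conclude by Lemma \ref{lem:complex}(b).
\end{proof}

\begin{cor}\label{cor:interval}
Let $X\in\mod B_K$, and let $J\subseteq(3,\infty)$ be a non-empty open interval. There are a non-empty open interval $I\subseteq J$ and a non-empty finite set $F\subseteq J\cap\QQ$ such that, for all $q\in I\cap\QQ$, every morphism $W_q\to X$ and every morphism $X\to W_q$ factors through $\add W_F$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:local}(a) at a rational point $t$ of $J$. This gives a finite set in $J$ and an interval $(t,t+\delta)\subseteq J$. Then apply Proposition \ref{prop:local}(b) at a rational point $t'$ of $(t,t+\delta)$. This gives a second finite set and an interval $I=(t'-\delta',t')$, both inside $(t,t+\delta)$. Let $F$ be the union of the two finite sets and $\{t\}$.
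\end{proof}

\section{Infinite $n$-precluster tilting subcategories}\label{section:6}

We now choose the slopes so that Corollary \ref{cor:interval} applies to all modules at once. Fix a prime field $k_0$ and modules $N_q$ as in Proposition \ref{prop:descent}. We say that a set of real numbers \emph{converges to $\theta$} if each neighborhood of $\theta$ contains all but finitely many of its elements.

\begin{prop}\label{prop:Baire}
There is a dense $G_\delta$ subset $\Theta$ of $(3,\infty)$ with the following property. For each $\theta\in\Theta$ there is an infinite set $\Sigma_\theta\subseteq\QQ\cap(3,\infty)$ converging to $\theta$ such that
\[\add\{N_q^k\mid q\in\Sigma_\theta\}\]
is functorially finite in $\mod B_k$ for every field $k\supseteq k_0$.
\end{prop}

\begin{proof}
Let $K$ be a countable algebraically closed field of infinite transcendence degree over $k_0$. The sheaves in $\E_q$ over $\overline{k_0}$ have endomorphism ring $\overline{k_0}$. Their extensions to $K$ are therefore indecomposable of slope $q$, so they lie in $\HH_q$. Thus the modules $W_q=N_q^K$ satisfy \eqref{eq:family}.

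Since $K$ is countable, we can list the $B_K$-modules up to isomorphism as $X_1,X_2,\dots$. Let $\Theta_m$ be the union of all intervals $I$ that satisfy the conclusion of Corollary \ref{cor:interval} for $X=X_m$ and some interval $J$ of length less than $1/m$. By that corollary, $\Theta_m$ is open and dense in $(3,\infty)$. By Baire's theorem,
\[\Theta=\Bigl(\bigcap\nolimits_{m\ge1}\Theta_m\Bigr)\setminus\QQ\]
is a dense $G_\delta$ set.

Let $\theta\in\Theta$. For each $m$ choose such an interval $I_m$ containing $\theta$, with associated finite set $F_m$, and put
\[\Sigma_\theta=\bigcup\nolimits_{m\ge1}F_m.\]
The set $F_m$ is non-empty and lies within distance $1/m$ of $\theta$. So $\Sigma_\theta$ converges to $\theta$, and it is infinite because $\theta$ is irrational. In particular
\[G_m=F_m\cup(\Sigma_\theta\setminus I_m)\]
is a finite subset of $\Sigma_\theta$. For every $q\in\Sigma_\theta$, all morphisms $W_q\to X_m$ and $X_m\to W_q$ factor through $\add W_{G_m}$. Indeed, if $q\in I_m$ this is the choice of $F_m$, and otherwise $q\in G_m$.

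Now let $k\supseteq k_0$ be any field and $X\in\mod B_k$. Then $X\simeq X'\otimes_{k'}k$ for a finitely generated subfield $k'$ and a $B_{k'}$-module $X'$. Embed $k'$ in $K$, choose $m$ with $X'\otimes_{k'}K\simeq X_m$, and put $N=\bigoplus_{q\in G_m}N_q$. For $q\in\Sigma_\theta$ consider the composition maps
\begin{align*}
\Hom(N^{k'},X')\otimes_{k'}\Hom(N_q^{k'},N^{k'})&\to\Hom(N_q^{k'},X'),\\
\Hom(N^{k'},N_q^{k'})\otimes_{k'}\Hom(X',N^{k'})&\to\Hom(X',N_q^{k'}).
\end{align*}
By the preceding paragraph they become surjective over $K$. Hence they are surjective, and they remain so over $k$. Consequently the right and left $(\add N^k)$-approximations of $X$ are approximations by $\add\{N_q^k\mid q\in\Sigma_\theta\}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be a field and $n\ge2$. Let $B=A^{\otimes n}$ over $k$, and let $\L=B\ltimes DB$ be its trivial extension. Then the symmetric algebra $\L$ has continuum many pairwise non-equivalent $n$-precluster tilting subcategories, each of which contains infinitely many indecomposable modules.
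\end{thm}

\begin{proof}
For $\theta\in\Theta$ put
\[\C_\theta=\add\bigl(\{\L\}\cup\{N_q^k\mid q\in\Sigma_\theta\}\bigr).\]
By Propositions \ref{prop:descent} and \ref{prop:Baire}, the hypotheses of Proposition \ref{prop:trivext} hold. So $\C_\theta$ is $n$-precluster tilting. The modules $N_q^k$ are non-zero, and no two of them have a common non-zero summand, by Lemma \ref{lem:Mq}(c). Thus $\C_\theta$ is infinite.

It remains to count equivalence classes. Rank and degree are linear functions of the dimension vector of an $A$-module. So $\rho=\rk^{\otimes n}$ and $\sigma=\deg\otimes\rk^{\otimes(n-1)}$ are linear functions of the dimension vector of a $B$-module. A non-zero summand $N$ of $N_q^k$ becomes, over $\overline k$, a sum of modules $U^{\boxtimes n}$ with $U$ of slope $q$. Hence $\rho(N)>0$ and $\sigma(N)/\rho(N)=q$. Such a module $N$ is not projective over $\L$, because it is annihilated by $DB$.

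It follows that $\Sigma_\theta$, and hence $\theta$, is determined by the dimension vectors of the indecomposable non-projective modules in $\C_\theta$. An autoequivalence of $\mod\L$ acts on dimension vectors through a permutation of the simple modules. So each equivalence class contains $\C_\theta$ for only finitely many $\theta$. Since $\Theta$ has the cardinality of the continuum, the proof is complete.
\end{proof}

\begin{cor}
Let $k$ be a field, $n\ge2$, and $\L$ as in \textup{Theorem \ref{thm:main}}.
\begin{enumerate}[\rm(a)]
\item There are continuum many pairwise non-equivalent $n$-minimal Auslander--Gorenstein dualizing $k$-varieties with finite base which are not of the form $\proj\G$ for an Artin algebra $\G$.
\item $\mod\L$ has a functorially finite extension closed subcategory with infinitely many indecomposable $\Ext$-projective objects.
\item The $n$-minimal Auslander--Gorenstein algebras $\End_\L(M)$, for $n$-precluster tilting $\L$-modules $M$, have arbitrarily many simple modules.
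\end{enumerate}
\end{cor}

\begin{proof}
(a) Combine Theorems \ref{thm:correspondence} and \ref{thm:main}.

(b) Since $\Ext^1_\L(\C_\theta,\C_\theta)=0$, the subcategory $\C_\theta$ is extension closed, and all its objects are $\Ext$-projective.

(c) Apply Proposition \ref{prop:trivext} to finite sets of modules $N_q^k$.
\end{proof}

\begin{remark}\label{rem:CT}
The subcategories $\C_\theta$ are not $n$-cluster tilting. For any rational $q>3$ outside $\Sigma_\theta$, adding $N_q^k$ gives a larger $n$-precluster tilting subcategory, by Proposition \ref{prop:trivext}. We have not been able to decide whether an $n$-cluster tilting subcategory of the module category of an Artin algebra can be infinite for $n\ge2$. Theorem \ref{thm:main} does restrict the possible proofs of finiteness. Rigidity, functorial finiteness and stability under $\tau_n^{\pm}$ do not suffice, even for a generator-cogenerator over a symmetric algebra all of whose non-projective objects are periodic.
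\end{remark}

\begin{thebibliography}{BIRS}

\bibitem[AR]{AR} M. Auslander, I. Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974), 306--366.

\bibitem[ASm]{ASm} M. Auslander, S. O. Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra 69 (1981), 426--454.

\bibitem[ASo]{ASo} M. Auslander, \O. Solberg, \emph{Gorenstein algebras and algebras with dominant dimension at least $2$}, Comm. Algebra 21 (1993), 3897--3934.

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for $2$-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \emph{Dominant Auslander--Gorenstein algebras and mixed cluster tilting}, arXiv:2210.06180.

\bibitem[CP]{CP} T. Cruz, C. Psaroudakis, \emph{A higher dimensional Auslander--Iyama--Solberg correspondence}, arXiv:2405.02736.

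\bibitem[DI]{DI} E. Darp\"o, O. Iyama, \emph{$d$-representation-finite self-injective algebras}, Adv. Math. 362 (2020), 106932.

\bibitem[EN]{EN} R. Ebrahimi, A. Nasr-Isfahani, \emph{Pure semisimple $n$-cluster tilting subcategories}, arXiv:1903.11307.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem[G]{G} J. F. Grevstad, \emph{Higher Auslander--Solberg correspondence for exact categories}, arXiv:2207.05547.

\bibitem[HP]{HP} R. Harland, M. Prest, \emph{Modules with irrational slope over tubular algebras}, Proc. London Math. Soc. 110 (2015), 695--720.

\bibitem[HI]{HI} M. Herschend, O. Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. London Math. Soc. 43 (2011), 449--466.

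\bibitem[HIO]{HIO} M. Herschend, O. Iyama, S. Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. 252 (2014), 292--342.

\bibitem[HJ]{HJ} T. Holm, P. J\o rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. 270 (2012), 277--295.

\bibitem[I1]{I1} O. Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.

\bibitem[I2]{I2} O. Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), 51--82.

\bibitem[I3]{I3} O. Iyama, \emph{Auslander--Reiten theory revisited}, arXiv:0803.2841.

\bibitem[IJ]{IJ} O. Iyama, G. Jasso, \emph{Higher Auslander correspondence for dualizing $R$-varieties}, arXiv:1602.00127.

\bibitem[IS]{IS} O. Iyama, \O. Solberg, \emph{Auslander--Gorenstein algebras and precluster tilting}, Adv. Math. 326 (2018), 200--240; arXiv:1608.04179.

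\bibitem[JP]{JP} Z. Jiang, G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 815--846.

\bibitem[LM]{LM} H. Lenzing, H. Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14, Amer. Math. Soc., 1993, 313--337.

\bibitem[M]{M} B. J. M\"uller, \emph{The classification of algebras by dominant dimension}, Canad. J. Math. 20 (1968), 398--409.

\bibitem[P]{P} A. Polishchuk, \emph{Noncommutative two-tori with real multiplication as noncommutative projective varieties}, J. Geom. Phys. 50 (2004), 162--187.

\bibitem[R]{R} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989), 436--456.

\bibitem[Su]{Su} C. Sun, \emph{Bounded t-structures on the bounded derived category of coherent sheaves over a weighted projective line}, arXiv:1708.05274.

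\end{thebibliography}

\end{document}
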